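# From recursive mathematics to intuitionistic logic: de Jongh's theorem for Church's thesis with Markov's principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propositional logic of a theory consists of the formulas all of whose instances the theory proves. De Jongh showed that for Heyting arithmetic HA this is exactly intuitionistic logic. His theorem survives the addition of Church's thesis, and also the addition of Markov's principle. It fails when Markov's principle is added together with the *extended* Church's thesis.

We settle the case in between: the propositional logic of HA + CT₀ + MP is exactly intuitionistic logic, and one substitution of arithmetical sentences witnesses this for all formulas. The result persists when all instances of the extended thesis with premises of bounded complexity are added, although it is false without a bound. If ZFC is consistent, it also holds with intuitionistic set theory and dependent choice in place of arithmetic. The proof adapts the method of counterstrategies and diagonalization that Japaridze developed for computability logic.

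*Keywords:* De Jongh's theorem; Church's thesis; Markov's principle; Realizability; Game semantics

*MSC:* primary 03F50; secondary 03B20, 03F55, 03E70

## 1 Introduction

Which laws of logic does a mathematical theory obey? At the propositional level, the answer for a theory $\mathcal T$ is the set $\Lambda(\mathcal T)$ of formulas all of whose instances by sentences are provable in $\mathcal T$. Nonlogical axioms can enlarge this set. For example, the axiom of choice brings excluded middle into intuitionistic set theory. De Jongh [6] proved that nothing of the kind happens in Heyting arithmetic: $\Lambda(\mathrm{HA})$ is the intuitionistic propositional calculus IPC. A theory with $\Lambda(\mathcal T)=\mathrm{IPC}$ is said to have the *de Jongh property*. Friedman [3] showed that for HA a single substitution suffices, and Passmann [15] established the property for the set theory IZF. See [7] for the history.

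The two characteristic axioms of recursive mathematics are Church's thesis CT₀ and Markov's principle MP. Neither changes the propositional logic of HA by itself. Smoryński [18] proved this for MP, and Gavrilenko [4] proved it for the extended thesis ECT₀, which implies CT₀. Their combination is more delicate. Rose [17] found a formula outside IPC whose instances are all realizable in Kleene's sense [10], and arguments of his kind can be carried out in *Markov's arithmetic* MA = HA + ECT₀ + MP. Thus MA lacks the de Jongh property.

The propositional logic of HA with Markov's principle and Church's thesis is recorded as unknown in [1, footnote 1]. There are two questions here, one for each form of the thesis. Our main result answers the question for the ordinary form:
$$\Lambda(\mathrm{HA}+\mathrm{CT}_0+\mathrm{MP})=\mathrm{IPC}.$$
We do not describe $\Lambda(\mathrm{MA})$, which is a separate problem [12, §5.2]. We do show that MA is the union of an increasing chain of theories that contain CT₀ and MP and have the de Jongh property. A secondary result carries the theorem over to IZF with dependent choice. We know of no earlier proof of the de Jongh property for a theory containing both axioms. A first-order analogue is impossible, since the predicate logic of HA + CT₀ + MP is $\Pi^0_2$-complete [20].

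The method comes from Japaridze's completeness proof for the logic **CL3** [5, Section 9]. There a refutation of a formula becomes a strategy for the environment, and this strategy changes its state only finitely often. The atoms are interpreted afterwards, by reference to the last state reached in the play against machine number $s$. One arithmetical interpretation, with $s$ as a parameter, then defeats all machines. We follow this plan, with the environment acting as an oracle.

The new difficulty is Church's thesis. It obliges the environment to hand over an oracle-free program for any total oracle computation that the machine presents. A program for the whole of the environment's behavior would allow the machine to carry out Rose's argument. Our environment therefore discloses only the part of its behavior that it has already fixed, provided that this part suffices. If it does not suffice, the environment finds a computation that needs more and continues its refutation there. This shows that the request was illegitimate.

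Several other ingredients are borrowed. Realizability with partial multivalued oracles belongs to the study of subtoposes of the effective topos [11, 9]; see [8] for recent applications involving Church's thesis. Van Oosten [14] used partial oracles in a proof of de Jongh's theorem. Constable and Bickford [2] used hypotheses that diverge on improper arguments in a completeness proof. Our model of set theory is patterned on McCarty's [13].

# PART 1

Here we fix the theories and the semantics, and formulate the results.

## 2 Theories

The language of HA has symbols for all primitive recursive functions. We write $\neg A$ for $A\to\bot$, and $\top$ for $\neg\bot$. A formula is **negative** if it is built from equations and $\bot$ by $\wedge,\to,\forall$. It is **almost negative** if formulas $\exists x\,(t=u)$ are also allowed as building blocks. With Kleene's predicate $\mathsf T$ and function $\mathsf U$, the schemes of interest are:

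- **MP:** $\ \forall x(A\vee\neg A)\wedge\neg\neg\exists xA\to\exists xA$.
- **CT₀:** $\ \forall x\exists yB(x,y)\to\exists e\forall x\exists z\,(\mathsf T(e,x,z)\wedge B(x,\mathsf Uz))$.
- **ECT₀:** $\ \forall x(N(x)\to\exists yB(x,y))\to\exists e\forall x\bigl(N(x)\to\exists z\,(\mathsf T(e,x,z)\wedge B(x,\mathsf Uz))\bigr)$.

Here $A$ and $B$ are arbitrary, the **premise** $N$ is almost negative, and parameters are allowed.

**Definition 2.1.** $\mathrm{MA}_n$ is HA + CT₀ + MP together with the instances of ECT₀ whose premise is negative and has at most $n$ quantifiers.

Under MP every almost negative formula is equivalent to a negative one. Hence MA is the union of the theories $\mathrm{MA}_n$.

By IZF we mean intuitionistic set theory with Extensionality, Pairing, Union, Infinity, Power Set, Separation, Collection and $\in$-Induction. The scheme **RDC** of relativized dependent choice states the following. If $\forall x(A(x)\to\exists y(A(y)\wedge B(x,y)))$ and $A(x_0)$, then some function $f$ on $\omega$ satisfies $f(0)=x_0$ and $\forall k\,(A(f(k))\wedge B(f(k),f(k+1)))$.

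**Definition 2.2.** $\mathrm{MS}_n$ is IZF + RDC together with the three schemes of Definition 2.1, where $A$ and $B$ now range over formulas of set theory. The premise $N$ remains arithmetical.

## 3 Oracles and realizability

We fix a primitive recursive pairing bijection $\langle\cdot,\cdot\rangle$ with projections $(\cdot)_0$ and $(\cdot)_1$. The $i$th partial recursive function is $\varphi_i$. A **machine** is a deterministic Turing machine that may ask numerical queries, waiting each time for a numerical answer. We identify machines with their indices.

**Definition 3.1.** An **oracle** $O$ assigns to each number $q$ a set $O(q)\subseteq\mathbb N$ of **permitted answers**. The query $q$ is **legal** if $O(q)\ne\emptyset$.

An **$O$-run** of a machine $e$ on an input $x$ is a computation in which every legal query receives a permitted answer. A run may halt with an output, go on forever, or get stuck at an illegal query. We call $e$ **safe** on $x$ if all its $O$-runs on $x$ halt with an output. The set of these outputs is then written $e[x]$, and it is nonempty.

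For $X,Y\subseteq\mathbb N$ put
$$X\Rightarrow Y=\{e:\text{ for all }x\in X,\ e\text{ is safe on }x\text{ and }e[x]\subseteq Y\}.$$

**Definition 3.2.** Given $O$, the set $\|A\|$ of **realizers** of an arithmetical sentence $A$ is defined as follows. It is $\mathbb N$ for a true equation, and $\emptyset$ for a false equation or $\bot$. Further,
$$\begin{aligned}
\|A\wedge B\|&=\{\langle k,m\rangle:k\in\|A\|,\ m\in\|B\|\},\\
\|A_0\vee A_1\|&=\{\langle i,m\rangle:i\in\{0,1\},\ m\in\|A_i\|\},\\
\|A\to B\|&=\|A\|\Rightarrow\|B\|,\\
\|\exists xA(x)\|&=\{\langle k,m\rangle:m\in\|A(k)\|\},\\
\|\forall xA(x)\|&=\textstyle\bigcap_k\bigl(\{k\}\Rightarrow\|A(k)\|\bigr).
\end{aligned}$$

The same clauses apply to a propositional formula once its variables are assigned sets. Note that $\|\neg A\|$ is $\mathbb N$ if $\|A\|$ is empty, and is empty otherwise.

We reserve the queries $\mathrm{ch}(a)=\langle0,a\rangle$ for requests to turn a machine $a$ into an ordinary program.

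**Definition 3.3.** Fix $S\subseteq\mathbb N$ and an oracle $O$. A machine $a$ is **$S$-total** if $a\in X\Rightarrow X$ for some $X\supseteq S$. A **transcript** of such a machine is a number $i$ with the following property: for every $x_0\in S$, all terms of the sequence $x_{k+1}=\varphi_i(x_k)$ are defined and satisfy $x_{k+1}\in a[x_k]$.

We call $O$ a **Church oracle** for $S$ if, for every $S$-total $a$, the query $\mathrm{ch}(a)$ is legal and each permitted answer to it is a transcript of $a$.

A proof in $\mathrm{MA}_n$ will yield one machine that works for all Church oracles for a suitable $S$. We shall see that a propositional formula outside IPC has no such machine.

## 4 The logic of Church's thesis with Markov's principle

**Theorem 4.1.** *Let $n\ge0$, and let $\mathcal T$ be $\mathrm{MA}_n$ extended by a recursively enumerable set of true negative sentences. There is a substitution $\sigma$ of arithmetical sentences for propositional variables such that, for every propositional formula $G$,*
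$$\mathcal T\vdash\sigma G\quad\text{iff}\quad\mathrm{IPC}\vdash G.$$
*In particular, $\Lambda(\mathrm{HA}+\mathrm{CT}_0+\mathrm{MP})=\mathrm{IPC}$.*

*If the substituted formulas may have one free variable, the same holds for $\mathrm{MA}_n$ extended by all true negative sentences.*

**Theorem 4.2.** *Suppose ZFC is consistent. For every $n$ there is a substitution $\sigma$ of arithmetical sentences such that $\mathrm{MS}_n\vdash\sigma G$ iff $\mathrm{IPC}\vdash G$, for every propositional $G$. In particular, $\mathrm{IZF}+\mathrm{RDC}+\mathrm{CT}_0+\mathrm{MP}$ has the de Jongh property.*

The bound $n$ cannot be removed from either theorem. To see why, recall Troelstra's characterization of Kleene realizability [19, §3.2]: HA + ECT₀ proves $A\leftrightarrow\exists x\,(x\mathbin{\mathbf r}A)$, where $x\mathbin{\mathbf r}A$ is an almost negative formula saying that $x$ realizes $A$ in Kleene's sense.

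**Example 4.3.** The following is a known variant of a formula of Tseitin (see [16]):
$$(\neg p\to q\vee r)\wedge(\neg\neg p\to q\vee r)\ \to\ (\neg p\to q)\vee(\neg p\to r)\vee(\neg\neg p\to q)\vee(\neg\neg p\to r).$$
It fails at the root of the Kripke model with four leaves forcing $\{q\},\{r\},\{p,q\},\{p,r\}$.

Yet MA proves its instance by any sentences $P,Q,R$. By the characterization, $\neg P$ and $\neg\neg P$ are equivalent to almost negative sentences. From the antecedent, ECT₀ gives two computations. If $\neg P$ holds, the first halts and selects a correct disjunct of $Q\vee R$. If $\neg\neg P$ holds, the second does so. They cannot both diverge, so by MP one of them halts. Its value determines a correct disjunct of the consequent.

**Corollary 4.4.** *For every Kleene-realizable sentence $B$, the theory $\mathrm{HA}+\mathrm{CT}_0+\mathrm{MP}+B$ has the de Jongh property. Neither this theory nor, if ZFC is consistent, any $\mathrm{MS}_n$ proves all arithmetical instances of $\mathrm{ECT}_0$.*

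**Proof.** Let $m$ realize $B$ in Kleene's sense. The implication $(m\mathbin{\mathbf r}B)\to B$ is provable in MA, hence in some $\mathrm{MA}_n$. Its antecedent is equivalent under MP to a true negative sentence, so Theorem 4.1 applies. The second assertion follows from Example 4.3 and the two theorems. □

# PART 2

Sections 5–7 prove Theorem 4.1, and Section 8 proves Theorem 4.2. The metatheory is classical.

## 5 Preliminaries

Fix $n$. Let $S$ be the set of numbers $2\langle\ulcorner N\urcorner,k\rangle$ such that $N(x)$ is negative, has at most $n$ quantifiers and no free variable other than $x$, and $N(k)$ is true. Because the number of quantifiers is bounded, $S$ is arithmetical. From now on, "Church oracle" refers to this $S$.

**Lemma 5.1.** *From a negative formula $N$ one can compute a number $\nu_N$ such that, for every oracle, $\nu_N$ realizes all true closed instances of $N$, and the false ones have no realizers.*

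**Proof.** Take $0$ for equations and $\bot$, and $\langle\nu_A,\nu_B\rangle$ for $A\wedge B$. For $A\to B$ and $\forall xB$ take the machine with constant output $\nu_B$. The two assertions follow by simultaneous induction, using that a safe machine has at least one output. □

**Lemma 5.2.** *There are two machines which, with any Church oracle, safely perform the following tasks.*

*(a) The input is a formula $N(x)$ as in the definition of $S$ and a machine $e$ that is safe on every $k$ with $N(k)$ true. The output is a number $j$ with $\varphi_j(k)\in e[k]$ for all such $k$.*

*(b) The input is a pair $e,x_0$ such that $e\in X\Rightarrow X$ and $x_0\in X$ for some $X$. The output is an index of a total recursive sequence $x_0,x_1,\dots$ with $x_{k+1}\in e[x_k]$.*

**Proof.** (a) Construct the following machine $a$. On input $2\langle\ulcorner N\urcorner,k\rangle$ it runs $e$ on $k$ and, on obtaining $y$, returns $2y+1$. On all other inputs it returns $1$. The union of $S$ with the odd numbers shows that $a$ is $S$-total. Ask $\mathrm{ch}(a)$. From the answer $i$, compute an index of $k\mapsto(\varphi_i(2\langle\ulcorner N\urcorner,k\rangle)-1)/2$.

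(b) Let $a$ return $2x_0+1$ on even inputs. On input $2z+1$, let it run $e$ on $z$ and, on obtaining $y$, return $2y+1$. The union of the even numbers with $\{2z+1:z\in X\}$ shows that $a$ is $S$-total. Ask $\mathrm{ch}(a)$. If the answer is $i$, iterating $\varphi_i$ on a fixed element of $S$ produces $2x_0+1,2x_1+1,\dots$ for a sequence as required. □

## 6 Soundness

**Proposition 6.1.** *From a proof of a sentence $A$ in $\mathrm{MA}_n$ with true negative sentences as extra axioms, one can compute a machine $t$ such that $t\in\mathbb N\Rightarrow\|A\|$ for every Church oracle.*

**Proof.** We use induction on natural deduction derivations. To each derivation we assign a machine, independent of the oracle, whose input consists of values for the free variables and realizers of the open assumptions. It is to be safe on such inputs, with all outputs realizing the conclusion.

The rules for $\wedge,\vee,\exists$ are handled by pairing, projection and case distinction. For the introduction of $\to$ or $\forall$, the machine returns an index obtained by the s-m-n theorem, without running it. For their elimination, it obtains the function and the argument and runs the former on the latter. These constructions preserve the required property, because composing a member of $X\Rightarrow Y$ with a member of $Y\Rightarrow Z$ gives a member of $X\Rightarrow Z$. The rule for $\bot$ is vacuous.

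Substitution of equal terms does not change the set of realizers. The remaining arithmetical axioms other than induction are negative and true, so Lemma 5.1 covers them along with the extra axioms. For induction, on input $k$ apply the realizer of the step $k$ times, starting from the realizer of the base.

*MP.* Suppose that $e$ realizes $\forall x(A\vee\neg A)$ and that $\neg\neg\exists xA$ has a realizer. Then $\|A(k)\|\ne\emptyset$ for some $k$, and every member of $e[k]$ has first component $0$. Run $e$ on $0,1,2,\dots$ until some input $j$ yields an output $\langle0,m\rangle$, and return $\langle j,m\rangle$. Every run of this search ends with $j\le k$.

*ECT₀ with a premise allowed in $\mathrm{MA}_n$.* Replace the parameters by numerals, and let $m$ realize the antecedent. Let $e$ be the machine which, on input $k$, runs $m$ on $k$ and then runs the result on $\nu_N$. If $N(k)$ is true, then $e$ is safe on $k$ and $e[k]\subseteq\|\exists yB(k,y)\|$. Obtain $j$ from Lemma 5.2(a), and compute an index $j'$ of $k\mapsto(\varphi_j(k))_0$.

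We use $j'$ as the witness. Given $k$ and any realizer of $N(k)$, we know from Lemma 5.1 that $N(k)$ is true. So we can compute $\varphi_j(k)$ and find $z$ with $\mathsf T(j',k,z)$. Then $\langle z,\langle0,(\varphi_j(k))_1\rangle\rangle$ realizes $\exists z\,(\mathsf T(j',k,z)\wedge B(k,\mathsf Uz))$.

*CT₀* follows from the instances with premise $x=x$. □

## 7 Completeness

IPC is decidable, and for each non-theorem $F$ one can compute a finite tree Kripke model $K_F$ whose root does not force $F$. By duplicating subtrees we arrange that every node other than a leaf has at least two immediate successors. Nodes are natural numbers. The tree order is written $\sqsubseteq$, and the word "least" always refers to the numerical order. Variables not occurring in $F$ are forced nowhere.

**Proposition 7.1.** *There is an arithmetical function assigning to each non-theorem $F$ and each number $t$ a leaf $\ell=\ell(F,t)$ of $K_F$, with the following property. If each variable $p$ is assigned the set*
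$$\|p\|=\{\langle v,m\rangle: v\sqsubseteq\ell,\ v\Vdash p,\ m\in\mathbb N\},\tag{1}$$
*then $t\notin\|F\|$ for some Church oracle.*

**Proof.** Fix $F$ and $t$. All formulas in this proof are subformulas of $F$.

*The environment's realizers.* For each node $v$, each implication $A\to B$ forced at $v$, and each number $m$, introduce the query
$$\mathrm{imp}(v,A\to B,m)=\langle1,\langle v,\langle\ulcorner A\to B\urcorner,m\rangle\rangle\rangle.$$
Whenever $v\Vdash C$, define a number $r(v,C)$ by recursion on $C$:

- $r(v,p)=\langle v,0\rangle$.
- $r(v,A\wedge B)=\langle r(v,A),r(v,B)\rangle$.
- $r(v,A_0\vee A_1)=\langle i,r(v,A_i)\rangle$, for the least $i$ with $v\Vdash A_i$.
- $r(v,A\to B)$ is the machine which, on input $m$, asks $\mathrm{imp}(v,A\to B,m)$ and returns the answer.

*The environment's behavior at a node.* For each node $w$ we define a partial recursive function $g_w$ on queries by
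$$\begin{aligned}
g_w(\mathrm{imp}(v,A\to B,m))&=r(w,B)\quad\text{if }v\sqsubseteq w\text{ and }w\Vdash A,\\
g_w(\mathrm{ch}(a))&=c(w,a).
\end{aligned}$$
It is undefined elsewhere. The **$w$-computation** of $a$ on $x$ is the computation in which queries are answered by $g_w$. It gets stuck at a query outside the domain of $g_w$, and getting stuck does not count as halting. The function $c$ is total recursive, and $\varphi_{c(w,a)}$ is the partial function sending $x$ to the output of the $w$-computation of $a$ on $x$.

The circularity is resolved by the recursion theorem. Let $c_z(w,a)$ be the s-m-n index of $x\mapsto\varphi_z(w,a,x)$. Choose $z$ so that $\varphi_z(w,a,x)$ simulates $a$ on $x$ by the displayed rules, with $c_z$ in place of $c$. Then put $c=c_z$.

Note that $u\sqsubseteq w$ implies $\operatorname{dom}g_u\subseteq\operatorname{dom}g_w$.

**Convention 7.1.1.** Fix a node $w$.

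- A number is **$w$-reachable** for $a$ if it results from an element of $S$ by zero or more applications of $\varphi_{c(w,a)}$.
- $a$ **fails** if its $w$-computation on some $w$-reachable input does not halt.
- $a$ **calls** $a'$ if its $w$-computation on some $w$-reachable input asks $\mathrm{ch}(a')$.
- $a$ is **$w$-stable** if no chain of zero or more calls leads from $a$ to a machine that fails.
- A query is **$w$-critical** if it lies outside $\operatorname{dom}g_w$, or is $\mathrm{ch}(a')$ with $a'$ not $w$-stable.
- A $w$-computation is **clean** if it halts and asks no $w$-critical query.
- A **weak spot** of $a$ at $w$ is the last term of a sequence $x_0,\dots,x_k$ with $x_0\in S$ such that the $w$-computation of $a$ on $x_i$ is clean with output $x_{i+1}$ for each $i<k$, while the one on $x_k$ is not clean.

Since $S$ is arithmetical, so are all these notions, uniformly in $F$.

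**Lemma 7.1.2.** *A machine is $w$-stable iff its $w$-computations on all $w$-reachable inputs are clean. A machine that is not $w$-stable has a weak spot at $w$.*

*Proof.* Both sides of the equivalence say that the machine does not fail and calls only $w$-stable machines. For the second assertion, follow the iteration from an element of $S$ towards a reachable input whose computation is not clean, and stop at the first such input. □

*The play.* The environment keeps a node $w$ and a pair $(m,C)$, called the current **claim**. Whenever a claim is made, we shall have $w\nVdash C$. The aim is to ensure that $m$ does not realize $C$. Initially $w$ is the root and the claim is $(t,F)$.

To **dodge** a number $v$ means the following. If $v$ is a node strictly above $w$, replace $w$ by its least immediate successor $w'$ with $w'\not\sqsubseteq v$. Otherwise do nothing. If $v\sqsubseteq w$ was false before dodging, then afterwards no leaf above $w$ lies above $v$. This holds because the nodes below a leaf form a chain.

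**Procedure** LOOP. Act according to the claim $(m,C)$, and repeat until told to stop.

- **Case $C=\bot$:** Stop.
- **Case $C=p$:** Dodge $(m)_0$ and stop.
- **Case $C=C_0\wedge C_1$:** Take the least $i$ with $w\nVdash C_i$, and make the claim $((m)_i,C_i)$.
- **Case $C=C_0\vee C_1$:** If $(m)_0=i\in\{0,1\}$, make the claim $((m)_1,C_i)$. Otherwise stop.
- **Case $C=A\to B$:** Replace $w$ by the least node $w'\sqsupseteq w$ that forces $A$ but not $B$. Consider the $w$-computation of $m$ on $r(w,A)$. If it is clean, with output $m'$, make the claim $(m',B)$. Otherwise apply INSPECT to it.

**Procedure** INSPECT. The input is a $w$-computation that is not clean. Let $q$ be its first $w$-critical query.

- **Subcase (i):** There is no such query. Stop the play.
- **Subcase (ii):** $q=\mathrm{ch}(a)$. Then $a$ is not $w$-stable. Declare $q$ **banned**, and apply INSPECT to the $w$-computation of $a$ on its least weak spot.
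- **Subcase (iii):** $q=\mathrm{imp}(v,A\to B,m')$ with $v\sqsubseteq w$. Then $w\nVdash A$. Declare $q$ banned, and return to LOOP with the claim $(m',A)$.
- **Subcase (iv):** $q=\mathrm{imp}(v,A\to B,m')$ with $v\not\sqsubseteq w$. Dodge $v$ and stop the play.
- **Subcase (v):** $q$ has none of these forms. Stop the play.

The play may be infinite. However, $w$ only moves upwards in a finite tree, so it has a last value. Let $\ell=\ell(F,t)$ be the least leaf above that value. Every value taken by $w$ is then $\sqsubseteq\ell$. Each step of the play is computable from one fixed arithmetical set, uniformly in $F$ and $t$. Hence the last value of $w$ is an arithmetical function of $F$ and $t$, and so is $\ell$.

*The oracle.* Put $O(q)=\emptyset$ if $q$ is ever banned. Otherwise put
$$O(q)=\{g_u(q):\ u\sqsubseteq\ell,\ q\in\operatorname{dom}g_u,\text{ and either }u=\ell\text{ or }q\text{ is not }u\text{-critical}\}.$$
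Thus $q$ is legal iff it belongs to $\operatorname{dom}g_\ell$ and is never banned. In that case $g_\ell(q)$ is a permitted answer. Safety and realizers now refer to this $O$ and to (1).

**Lemma 7.1.3.** *Let $e$ be safe on $x$, and let $u\sqsubseteq\ell$.*

*(a) The $\ell$-computation of $e$ on $x$ halts, with output in $e[x]$.*

*(b) If the $u$-computation of $e$ on $x$ is clean, its output is in $e[x]$.*

*(c) INSPECT is never applied to a computation of $e$ on $x$.*

*Proof.* Follow the $u$-computation step by step. As long as it is an initial part of an $O$-run, safety guarantees that its next query is legal. If $u=\ell$, or if this query is not $u$-critical, then $g_u$ gives a permitted answer, and we still have an initial part of an $O$-run. Since every $O$-run halts, (a) and (b) follow.

The same argument shows that if the $u$-computation is not clean, then it has a first $u$-critical query and this query is legal. But in Subcase (i) there is no such query. In Subcases (ii) and (iii) it is banned. In Subcase (iv) dodging ensures $v\not\sqsubseteq\ell$, so the query is outside $\operatorname{dom}g_\ell$, as it also is in Subcase (v). This proves (c). □

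**Lemma 7.1.4.** *$O$ is a Church oracle.*

*Proof.* Let $a\in X\Rightarrow X$ with $S\subseteq X$.

Suppose $\mathrm{ch}(a)$ is banned at a moment when the current node is $w$. Let $x_0,\dots,x_k$ be a sequence leading to the weak spot chosen then. We have $x_0\in X$, and Lemma 7.1.3(b) gives successively $x_1,\dots,x_k\in X$. So $a$ is safe on $x_k$. Yet INSPECT is applied to its computation on $x_k$, contrary to Lemma 7.1.3(c). Hence $\mathrm{ch}(a)$ is never banned, and is legal.

A permitted answer has the form $c(u,a)$, where $u\sqsubseteq\ell$ and either $u=\ell$ or $a$ is $u$-stable. Let $x\in X$ be $u$-reachable for $a$. If $u=\ell$, apply Lemma 7.1.3(a). If $a$ is $u$-stable, apply Lemmas 7.1.2 and 7.1.3(b). In both cases $\varphi_{c(u,a)}(x)$ is defined and belongs to $a[x]\subseteq X$. By induction along the iterations starting in $S$, the answer is a transcript. □

**Lemma 7.1.5.** *For every subformula $C$ of $F$:*

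*(a) If $u\sqsubseteq\ell$ and $u\Vdash C$, then $r(u,C)\in\|C\|$.*

*(b) If $\ell\nVdash C$, then $\|C\|=\emptyset$.*

*(c) If the claim $(m,C)$ is ever made, then $m\notin\|C\|$.*

*Proof.* We prove the three clauses together by induction on $C$. For $\bot$ they are trivial. For conjunctions and disjunctions they follow directly from the induction hypothesis and the definitions of $r$ and LOOP.

Let $C=p$. Clauses (a) and (b) follow from (1) and the persistence of forcing. For (c), suppose $m\in\|p\|$ and put $v=(m)_0$. Then $v\sqsubseteq\ell$ and $v\Vdash p$. When the claim was made we had $w\nVdash p$, so $v\not\sqsubseteq w$. The play then dodged $v$, which gives $v\not\sqsubseteq\ell$, a contradiction.

Let $C=A\to B$.

(a) Take $m\in\|A\|$ and put $q=\mathrm{imp}(u,C,m)$. By (b) for $A$ we have $\ell\Vdash A$, so $q\in\operatorname{dom}g_\ell$. If $q$ were banned, the claim $(m,A)$ would be made, contrary to (c) for $A$. So $q$ is legal. Its permitted answers have the form $r(u',B)$ with $u'\sqsubseteq\ell$ and $u'\Vdash B$. They realize $B$ by (a) for $B$. Thus $r(u,C)\in\|A\|\Rightarrow\|B\|$.

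(b) Since $\ell$ is a leaf, $\ell\Vdash A$ and $\ell\nVdash B$. By the induction hypothesis, $\|A\|\ne\emptyset$ and $\|B\|=\emptyset$. Hence $\|C\|=\emptyset$.

(c) Suppose $m\in\|C\|$, and let $w$ be the node to which LOOP moves on this claim. By (a) for $A$, the machine $m$ is safe on $r(w,A)$ and all its outputs realize $B$. By Lemma 7.1.3(c), INSPECT is not applied to this computation. So the computation is clean, and its output $m'$ realizes $B$ by Lemma 7.1.3(b). But the next claim is $(m',B)$, contrary to (c) for $B$. □

The first claim was $(t,F)$. Lemmas 7.1.4 and 7.1.5(c) therefore complete the proof of Proposition 7.1. □

It remains to diagonalize. Let the propositional variables be $p_0,p_1,\dots$. Define $R(s,j,v)$ to hold iff $\varphi_s(0)=\langle\ulcorner F\urcorner,t\rangle$ for some non-theorem $F$ and some $t$, and $v$ is a node of $K_F$ with $v\sqsubseteq\ell(F,t)$ and $v\Vdash p_j$. This relation is arithmetical, so its complement is defined by a negative formula $\beta$. Put
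$$\sigma_s(p_j)=\exists v\,\neg\beta(s,j,v).$$

**Lemma 7.2.** *If $\mathrm{IPC}\nvdash G$ and $\varphi_s(0)=\langle\ulcorner\top\to G\urcorner,t\rangle$, then $t\notin\mathbb N\Rightarrow\|\sigma_sG\|$ for some Church oracle.*

**Proof.** Let $F$ be the non-theorem $\top\to G$, and take the oracle of Proposition 7.1. By Lemma 5.1, $\|\neg\beta(s,j,v)\|$ is $\mathbb N$ if $R(s,j,v)$ holds, and is empty otherwise. So $\|\sigma_s(p_j)\|$ is exactly the set (1). Since $\|\top\|=\mathbb N$, the set $\mathbb N\Rightarrow\|\sigma_sG\|$ equals $\|F\|$, which does not contain $t$. □

**Proof of Theorem 4.1.** Instances of theorems of IPC are provable in HA, so only the other direction needs proof.

By the recursion theorem there is a number $s$ such that $\varphi_s(0)$ is computed as follows. Search for a non-theorem $G$ together with a $\mathcal T$-proof of $\sigma_sG$. On finding them, extract $t$ by Proposition 6.1 and return $\langle\ulcorner\top\to G\urcorner,t\rangle$. If the search succeeded, Proposition 6.1 would contradict Lemma 7.2. So it does not succeed, and $\sigma=\sigma_s$ is as required.

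For the last assertion, treat $s$ as a free variable. Suppose that $\forall s\,\sigma_sG$ is provable from $\mathrm{MA}_n$ and true negative sentences, with $G$ a non-theorem. Proposition 6.1 gives machines $t_s$, computable from $s$, with $t_s\in\mathbb N\Rightarrow\|\sigma_sG\|$ for all Church oracles. The recursion theorem gives an $s$ with $\varphi_s(0)=\langle\ulcorner\top\to G\urcorner,t_s\rangle$. This again contradicts Lemma 7.2. □

## 8 The de Jongh property for set theory

Only soundness has to be extended to obtain Theorem 4.2.

*The language.* We use a number sort, with the language of HA, and a set sort. All schemes extend to the combined language. A function symbol $k\mapsto\hat k$ from numbers to sets comes with the axioms
$$z\notin\hat0,\qquad z\in\widehat{k+1}\leftrightarrow z\in\hat k\vee z=\hat k,\qquad\exists y\forall z\,(z\in y\leftrightarrow\exists k\ z=\hat k).$$
These imply Infinity and make $k\mapsto\hat k$ an isomorphism onto $\omega$. So the two-sorted theory contains $\mathrm{MS}_n$ and proves each arithmetical sentence equivalent to its set-theoretic translation. It suffices to treat this theory.

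We also allow an auxiliary function symbol $\alpha$ from numbers to sets, in all schemes except RDC. It has no axioms of its own.

*The model.* We work in ZFC. A **name** is, recursively, a set of pairs $(m,c)$ with $m\in\mathbb N$ and $c$ a name. Write $\operatorname{ran}a$ for the set of second components of $a$. Interpret $\hat k$ as $\{(m,\hat m):m<k\}$, and $\alpha$ as any sequence of names. By recursion on rank, put
$$\|a\in b\|=\{\langle m,k\rangle:\ k\in\|a=c\|\text{ for some }c\text{ with }(m,c)\in b\},$$
and let $\|a=b\|$ consist of the pairs $\langle e,e'\rangle$ such that
$$e\in\{m\}\Rightarrow\|c\in b\|\ \text{ for all }(m,c)\in a,\qquad e'\in\{m\}\Rightarrow\|c\in a\|\ \text{ for all }(m,c)\in b.$$
Extend Definition 3.2 to set quantifiers by
$$\|\exists xA(x)\|=\textstyle\bigcup_a\|A(a)\|,\qquad\|\forall xA(x)\|=\bigcap_a(\mathbb N\Rightarrow\|A(a)\|).$$

**Proposition 8.1.** *From a proof of a sentence $A$ in the two-sorted theory one can compute a machine $t$ for which ZFC proves that $t\in\mathbb N\Rightarrow\|A\|$ for every Church oracle.*

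**Proof.** We continue the induction of Proposition 6.1. The machines will not depend on the values of set variables or on the interpretation of $\alpha$. Introduction of a universal set quantifier returns the index of a delayed computation, and elimination runs it. Introduction of an existential set quantifier leaves the realizer unchanged, and elimination is composition. Numerical induction, MP and the instances of ECT₀ are treated as before.

*Equality.* By the recursion theorem, take $\rho=\langle e,e\rangle$, where $e$ returns $\langle m,\rho\rangle$ on input $m$. Induction on rank gives $\rho\in\|a=a\|$. Symmetry is realized by swapping components.

For transitivity, the recursion theorem gives a total recursive $\tau$ such that $\tau(k,k')$ is the following pair of machines. The first, on input $m$, runs $(k)_0$ on $m$ to get $\langle m',k_1\rangle$. It then runs $(k')_0$ on $m'$ to get $\langle m'',k_2\rangle$, and returns $\langle m'',\tau(k_1,k_2)\rangle$. The second does the same with $(k')_1$ followed by $(k)_1$. By induction on the largest of the three ranks, $\tau$ sends realizers of $a=b$ and $b=c$ to a realizer of $a=c$.

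Substitution on the left of $\in$ follows from symmetry and $\tau$. For substitution on the right, take $\langle m,k\rangle\in\|a\in b\|$ and $\langle e,e'\rangle\in\|b=b'\|$. Run $e$ on $m$ to get $\langle m',k'\rangle$, and return $\langle m',\tau(k,k')\rangle$. Substitution in arbitrary formulas now follows by logic.

This gives the following principle.

> (∗) If $(m,c)\in a$, then $\langle m,\rho\rangle$ realizes $c\in a$. Moreover, from a machine lying in $\{m\}\Rightarrow\|A(c)\|$ for all $(m,c)\in a$, one can compute a realizer of $\forall x(x\in a\to A(x))$.

*The set axioms.* In the presence of Separation, it suffices to find supersets for Union and Power Set.

- **Extensionality.** Apply the two given inclusions to the realizers $\langle m,\rho\rangle$.
- **Pairing.** Membership of $z$ in $\{(0,a),(1,b)\}$ has the same realizers as $z=a\vee z=b$.
- **Union.** Take $\{(0,d):d\in\operatorname{ran}c\text{ for some }c\in\operatorname{ran}a\}$, and apply (∗) twice.
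- **Separation.** Take $\{(\langle m,k\rangle,c):(m,c)\in a,\ k\in\|A(c)\|\}$. Both directions follow from (∗).
- **Power Set.** Take $\{(0,b):b\subseteq\mathbb N\times\operatorname{ran}a\}$. For a name $x$ let $b_x=\{(k,c):c\in\operatorname{ran}a,\ k\in\|c\in x\|\}$. Given a realizer of $x\subseteq a$, we realize $x=b_x$. The second component is the identity. For the first, let $(m,d)\in x$. The inclusion yields some $k'\in\|d=c\|$ with $c\in\operatorname{ran}a$. From $m$ and $k'$ compute $k\in\|c\in x\|$, and return $\langle k,k'\rangle$.
- **Collection.** Choose a set $Y$ of names that contains, for each $c\in\operatorname{ran}a$ and each $k\in\|\exists yA(c,y)\|$, some $d$ with $k\in\|A(c,d)\|$. Take $\{0\}\times Y$ and apply (∗).
- **$\in$-Induction.** Let $e$ realize the antecedent. By the recursion theorem, let $h$ be a machine that ignores its input, runs $e$ on $0$, and runs the result on the realizer of $\forall y(y\in x\to A(y))$ that (∗) constructs from $h$. By induction on rank, $h\in\mathbb N\Rightarrow\|A(a)\|$ for every $a$.
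- **Numerals.** The first axiom is trivial. The second is realized by comparing the label of an element with $k$. For the third, take $\{(k,\hat k):k\in\mathbb N\}$; the two sides then have the same realizers.

*RDC.* Let $e$ realize $\forall x(A(x)\to\exists y(A(y)\wedge B(x,y)))$, and let $m_0\in\|A(a_0)\|$. Let $e'$ be the machine which, on input $\langle m,l\rangle$, runs $e$ on $0$ and then runs the result on $m$. If $m\in\|A(b)\|$, this is safe, and for each output $\langle m',l'\rangle$ there is a name $b'$ with $m'\in\|A(b')\|$ and $l'\in\|B(b,b')\|$. Thus $e'\in X\Rightarrow X$ for
$$X=\{\langle m,l\rangle:m\in\|\exists xA(x)\|\}.$$

Lemma 5.2(b) gives an index of a recursive sequence $\langle m_k,l_k\rangle$ that starts with $\langle m_0,0\rangle$ and in which each term is an output of $e'$ on the preceding one. Using dependent choice in ZFC, pick names $a_1,a_2,\dots$ with
$$m_k\in\|A(a_k)\|,\qquad l_{k+1}\in\|B(a_k,a_{k+1})\|.$$
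Interpret $\alpha(k)$ as $a_k$. From the index we can compute a realizer of
$$\alpha(0)=a_0\ \wedge\ \forall k\,\bigl(A(\alpha(k))\wedge B(\alpha(k),\alpha(k+1))\bigr).$$
The axioms already verified prove that the graph of $\alpha$ is a set. Hence they prove that this formula implies the conclusion of RDC. Apply the machine extracted from that proof. Neither this machine nor the conclusion of RDC depends on the interpretation of $\alpha$, so RDC is realized. □

**Proof of Theorem 4.2.** Choose $s$ as in the proof of Theorem 4.1, now searching for proofs in the two-sorted theory and extracting $t$ by Proposition 8.1. Suppose the search succeeds with $G$ and $t$. Then ZFC proves the true $\Sigma_1$ statement that $G$ is a non-theorem and $\varphi_s(0)=\langle\ulcorner\top\to G\urcorner,t\rangle$. By Proposition 8.1, ZFC also proves that $t\in\mathbb N\Rightarrow\|\sigma_sG\|$ for every Church oracle. But Lemma 7.2 is a theorem of ZFC, so ZFC is inconsistent. Under our hypothesis the search therefore fails, and $\sigma_s$ is the required substitution. □
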